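\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}

\newcommand{\sg}{\operatorname{sg}}

\title{No tanglegram Kuratowski theorem for pairwise crossing edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czabarka, Sz\'ekely and Wagner characterized planar tanglegrams by two excluded induced subtanglegrams. They asked whether a finite list also characterizes the tanglegrams that have $k$ pairwise crossing edges in every layout. We show that the answer is negative for every $k\geq 3$, even in an approximate sense. For all $k$ and $s$ there is a tanglegram of size $O(ks)$ with $k$ pairwise crossing edges in every layout, in which every induced subtanglegram of size at most $s$ can be drawn without three pairwise crossing edges. In particular, linearly many pairwise crossing edges can be unavoidable. We also show that for every fixed $k\geq 4$ it is NP-hard to distinguish tanglegrams that can be drawn without four pairwise crossing edges from those that have $k$ of them in every layout.
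\end{abstract}

\maketitle

\section{Introduction}

Kuratowski's Theorem \cite{Kurat} traces the non-planarity of any graph to one of two fixed configurations. Graph coloring behaves in the opposite way: by a theorem of Erd\H{o}s \cite{Erdos}, a graph can have arbitrarily large chromatic number although all of its subgraphs up to a prescribed size are forests. A tanglegram is a pair of binary trees whose leaves are joined by a matching, and its drawings are used to compare phylogenetic trees. Czabarka, Sz\'ekely and Wagner \cite{CSW} proved that planarity of tanglegrams follows the first pattern. They asked whether the same is true when two crossing edges are replaced by $k$ pairwise crossing edges, and the question was raised again in \cite{CSS}.

In this paper we show that the second pattern takes over as soon as $k\geq 3$. A tanglegram can have any number of pairwise crossing edges in every layout, while all of its subtanglegrams up to a prescribed size can be drawn without three such edges (Theorem~\ref{thm:main}). This answers the question in the negative for every $k\geq 3$. The same construction shows that the largest unavoidable number of pairwise crossing edges is linear in the size of the tanglegram (Corollary~\ref{cor:linear}). We then prove that this number is NP-hard to approximate (Theorem~\ref{thm:hard}). Hence for $k\geq 4$ even an infinite list of efficiently recognizable obstructions cannot exist, unless $\mathrm{NP}=\mathrm{coNP}$. We begin with the definitions.

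\section{Tanglegrams}

All trees in a tanglegram are rooted and binary, so each vertex is either a leaf or has two children. Two leaves with a common parent form a {\em cherry}. A {\em tanglegram} $T=(L,R,\sigma)$ is given by a left tree $L$, a right tree $R$ and a perfect matching $\sigma$ between their leaves. Its {\em size} is $|\sigma|$. By an edge of a tanglegram we always mean a matching edge.

A {\em layout} of $T$ is obtained by deciding, at each internal vertex of $L$ and of $R$, which of its two subtrees lies above the other. Changing one of these decisions is a {\em switch}. A layout orders the leaves of both trees from top to bottom, and so it gives two linear orders on $\sigma$. Two edges {\em cross} if these orders disagree on them. This is what happens when the leaves are placed on two vertical lines and the edges are drawn as segments between the lines. A tanglegram is {\em planar} if some layout has no crossing.

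Let $E$ be a non-empty subset of $\sigma$. In each of $L$ and $R$, take the smallest subtree containing the endpoints of $E$, root it at its vertex closest to the old root, and suppress the vertices with only one child. Together with $E$, these two trees form the {\em induced subtanglegram} $T[E]$, and we say that $T$ {\em contains} $T[E]$. A layout of $T$ restricts to a layout of $T[E]$ in which the same pairs from $E$ cross.

We write $[N]=\{1,\dots,N\}$.

\section{Pairwise crossing edges and the width of tanglegrams}

The {\em width} of a layout is the largest number of pairwise crossing edges in it. This is the length of a longest decreasing subsequence of a permutation, so it can be computed in polynomial time. The {\em width} $w(T)$ of a tanglegram $T$ is the least width of its layouts. Thus $T$ is planar exactly when $w(T)=1$, and $T$ has $k$ pairwise crossing edges in every layout exactly when $w(T)\geq k$. Passing to an induced subtanglegram does not increase the width. Our upper bounds all come from one observation: if the edges of a layout are colored with $c$ colors and no two edges of the same color cross, then the layout has width at most $c$.

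\begin{theorem}[Czabarka, Sz\'ekely and Wagner \cite{CSW}]\label{thm:csw}
There are two tanglegrams of size $4$ such that $w(T)\geq 2$ if and only if $T$ contains one of them.
\end{theorem}

Question~1 of \cite{CSW} asks whether, for $k\geq 3$, the tanglegrams with $w(T)\geq k$ are characterized in the same way by a finite list. Czabarka, Smith and Sz\'ekely \cite{CSS} showed that tanglegrams are not well-quasi-ordered by containment, so such a list does not exist for general reasons. Their infinite antichain consists of planar tanglegrams and does not decide the question, which they restate as Problem~1(ii).

Related problems do have positive answers. Permutations that split into prescribed numbers of increasing and decreasing subsequences are characterized by finitely many forbidden patterns \cite{KSW}. Mixed linear layouts of ordered graphs of bounded degree have an approximate characterization by forbidden patterns \cite{HMP}. For tanglegrams, earlier work has concentrated on the total number of crossings. Minimizing it is NP-hard \cite{Fernau}, but one can decide in polynomial time whether it is at most a fixed number \cite{Buchin}. Crossing-critical tanglegrams are studied further in \cite{CHS}.

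We will use one deep result. An {\em increasing partial map} of $[N]$ is a strictly increasing function $\psi$ from a subset of $[N]$ to $[N]$. For $A\subseteq[N]$, let $\psi(A)$ be the image of the part of $A$ on which $\psi$ is defined. The following theorem asserts the existence of monotone expanders.

\begin{theorem}[Bourgain and Yehudayoff \cite{BY}]\label{thm:by}
There are constants $d_0$, $N_0$ and $\gamma>0$ such that for every $N\geq N_0$ there are increasing partial maps $\psi_1,\dots,\psi_{d_0}$ of $[N]$ with
$$|\psi_1(A)\cup\dots\cup\psi_{d_0}(A)|\geq(1+\gamma)|A|\qquad\text{for all } A\subseteq[N] \text{ with } |A|\leq N/2.$$
\end{theorem}

Theorem~\ref{thm:by} serves only to reduce the size of our examples from $O(k^2s)$ to $O(ks)$. The answer to the question of \cite{CSW} does not depend on it.

\section{Tanglegrams from layered graphs}

Both of our constructions turn a graph into a tanglegram. The graph is spread over many layers, and its edges are colored by the parity of the layer. This device appears in Kannan's unraveling of book embeddings \cite{Kannan}, and Dujmovi\'c, Sidiropoulos and Wood \cite{DSW} applied it to monotone expanders.

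A {\em layered graph} is a simple graph $G$ without isolated vertices, equipped with the following data.
\begin{enumerate}
\item The vertices are partitioned into {\em layers} $V_1,V_2,\dots$, and every edge joins two consecutive layers. The edges between $V_j$ and $V_{j+1}$ form {\em gap} $j$. No vertex is incident with more than two edges of the same gap. Vertices in odd layers are {\em left} vertices, and vertices in even layers are {\em right} vertices.
\item The left vertices are partitioned into a sequence of linearly ordered sets, called {\em combs}, and so are the right vertices. A comb may meet several layers.
\end{enumerate}

For binary trees $B_1,\dots,B_p$, define the tree $\langle B_1,\dots,B_p\rangle$ as follows. It is $B_1$ if $p=1$, and otherwise its root has the two subtrees $B_1$ and $\langle B_2,\dots,B_p\rangle$.

The {\em tooth} $B_v$ of a vertex $v$ of $G$ is the binary tree that has one leaf for each edge at $v$, and in which any two of these edges that belong to the same gap form a cherry. A tooth has at most four leaves. The tree of a comb $v_1<\dots<v_p$ is $\langle B_{v_1},\dots,B_{v_p}\rangle$. If $C_1,\dots,C_q$ are the trees of the left combs in their given sequence, put $L=\langle C_1,\dots,C_q\rangle$, and define $R$ in the same way from the right combs. Every edge of $G$ gives one leaf of $L$ and one leaf of $R$. Matching these two leaves, we obtain a tanglegram $T(G)$ whose edges are the edges of $G$.

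A {\em signing} of a set is a map from it to $\{+,-\}$. A layout of $T(G)$ {\em agrees} with a signing $\sg$ of the vertices of $G$ if for any two vertices $u<u'$ of the same comb,
\begin{equation}\label{eq:agree}
B_u \text{ lies above } B_{u'} \quad\Longleftrightarrow\quad \sg(u)=+.
\end{equation}
Reading such a comb from the top, we first meet its positive vertices in increasing order, and then its negative vertices in decreasing order.

\begin{lemma}\label{lem:standard}
Every layout of $T(G)$ agrees with some signing. Conversely, for every signing there is a layout that agrees with it, in which the combs on each side appear from top to bottom in their given sequence, and in which no two edges of the same gap with a common endpoint in $G$ cross.
\end{lemma}

We call a layout as in the second statement a {\em standard layout} of the signing.

\begin{proof}
Given a layout and a comb $v_1<\dots<v_p$, let $v_i$ with $i<p$ be positive exactly when $B_{v_i}$ lies above $\langle B_{v_{i+1}},\dots,B_{v_p}\rangle$. Give $v_p$ either sign. Then \eqref{eq:agree} holds.

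Conversely, given a signing, use the same rule to place the teeth within each comb, and place the combs in sequence. This fixes the order of the teeth on both sides. Two edges $uv$ and $uv'$ of the same gap form a cherry in $B_u$. Since $v\neq v'$, their order on the other side is already fixed. If they cross, we switch at this cherry, which affects no other pair of edges.
\end{proof}

A matching of $G$ between two combs is {\em increasing} if it preserves their orders, and {\em decreasing} if it reverses them. Given a signing, an edge of an increasing matching is {\em faulty} if its endpoints have different signs. An edge of a decreasing matching is {\em faulty} if its endpoints have the same sign. We will always specify which of the two kinds a matching is taken to be.

\begin{lemma}\label{lem:faulty}
Consider a layout of $T(G)$ that agrees with $\sg$. Let $uv$ and $u'v'$ be edges such that $u<u'$ lie in one left comb and $v\neq v'$ lie in one right comb.
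\begin{enumerate}
\item[(a)] If $v<v'$, then the two edges cross if and only if $\sg(u)\neq\sg(v)$.
\item[(b)] If $v>v'$, then the two edges cross if and only if $\sg(u)=\sg(v')$.
\end{enumerate}
Consequently, if the layout has width at most $k$, then an increasing matching has at most $k$ faulty edges, and a decreasing matching has at most $2k$.
\end{lemma}

\begin{proof}
By \eqref{eq:agree}, $uv$ is above $u'v'$ on the left exactly when $\sg(u)=+$. On the right it is above $u'v'$ exactly when $\sg(v)=+$ in case (a), and exactly when $\sg(v')=-$ in case (b). This proves (a) and (b). By (a), the faulty edges of an increasing matching cross pairwise. By (b), the faulty edges of a decreasing matching that have two positive endpoints cross pairwise, and so do those that have two negative endpoints.
\end{proof}

\section{Width-critical tanglegrams}

Call a tanglegram {\em $k$-critical} if it has width at least $k$ and all of its proper induced subtanglegrams have width less than $k$. Every tanglegram of width at least $k$ contains a $k$-critical one, and any list that characterizes these tanglegrams must include all $k$-critical tanglegrams. By Theorem~\ref{thm:csw}, there are just two $2$-critical tanglegrams.

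\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For all positive integers $k$ and $s$ there is a tanglegram $T$ of size at most $Cks$ such that $w(T)\geq k$, while every induced subtanglegram of $T$ of size at most $s$ has width at most $2$.
\end{theorem}

By Theorem~\ref{thm:csw}, the number $2$ cannot be replaced by $1$. Taking $s$ to be large gives the answer to the question of \cite{CSW}.

\begin{corollary}\label{cor:answer}
For every $k\geq 3$ there are infinitely many $k$-critical tanglegrams. Hence no finite list of induced subtanglegrams characterizes the tanglegrams with $k$ pairwise crossing edges in every layout. Moreover, for every finite list of tanglegrams of width at least $3$, there are tanglegrams of arbitrarily large width that contain no member of the list.
\end{corollary}

Taking $s=1$ and $k=\lfloor n/C\rfloor$, and then adding edges arbitrarily until the size is $n$, gives the following.

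\begin{corollary}\label{cor:linear}
The largest width of a tanglegram of size $n$ is $\Theta(n)$.
\end{corollary}

Random matchings are far from extremal here. If the trees are fixed and the matching is uniformly random, then any fixed layout gives a random permutation, whose longest decreasing subsequence has length of order $\sqrt n$.

We do not know whether the size in Theorem~\ref{thm:main} is nearly optimal in the whole range of $k$ and $s$.

\begin{question}
Does every tanglegram of size $n$ and width $k\geq 3$ contain a tanglegram of width at least $3$ and size at most $(n/k)(\log n)^{O(1)}$?
\end{question}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We build a layered graph from $2N$ long paths. In a layout of small width, the sign is constant along most of these paths. Identifications of vertices will force nearly all paths to have the same sign, while a decreasing matching at the end will force many pairs of paths to have opposite signs. The two demands are placed so far apart that no set of $s$ edges links them.

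\smallskip
{\em The construction.} Let $\psi_1,\dots,\psi_d$ be increasing partial maps of $[N]$, to be chosen later, and put $m=d(2s+1)$. For $j\in[m]$, the layer $V_j$ consists of the vertices $x^j_i$ and $y^j_i$ with $i\in[N]$. The last layer $V_{m+1}$ consists of the vertices $x^{m+1}_i$ with $i\in[N]$. For every $i\in[N]$ we take
\begin{itemize}
\item the {\em $x$-edges} $x^j_ix^{j+1}_i$ for $1\leq j\leq m$,
\item the {\em $y$-edges} $y^j_iy^{j+1}_i$ for $1\leq j\leq m-1$,
\item the {\em turning edge} $x^{m+1}_iy^m_{N+1-i}$.
\end{itemize}

Divide $V_1,\dots,V_m$ into $d$ {\em phases}, each consisting of $2s+1$ consecutive layers. As $\psi_a$ is increasing, the sequences $x_1,\dots,x_N$ and $y_1,\dots,y_N$ can be merged into one linear order in which $y_{\psi_a(i)}$ immediately follows $x_i$ whenever $\psi_a(i)$ is defined. Use this order in every layer of the $a$th phase, and order $V_{m+1}$ by the subscripts. In the middle layer $V_j$ of the $a$th phase, identify $x^j_i$ with $y^j_{\psi_a(i)}$ whenever $\psi_a(i)$ is defined. The identified vertices are consecutive, so this layer remains linearly ordered.

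There is a single left comb and a single right comb. Each is ordered by layer first, and then by the order within the layer. No two middle layers are consecutive, so the graph is simple, and we have a layered graph $G$. The tanglegram $T=T(G)$ has size
\begin{equation}\label{eq:size}
2Nm=2Nd(2s+1).
\end{equation}

\smallskip
{\em Small subtanglegrams have width at most $2$.} Let $E$ be a non-empty set of at most $s$ edges. A {\em run} is a maximal interval of gaps $p,p+1,\dots,q$, each of which contains an edge of $E$. We say that this run {\em occupies} the layers $V_p,\dots,V_{q+1}$. A run has at most $s$ gaps, and different runs occupy disjoint sets of layers.

Call a run {\em flat} if it occupies the middle layer of some phase, and {\em split} otherwise. All layers of a flat run are within distance $s$ of that middle layer, so they belong to one phase. In particular, a flat run has no turning edges. The layers of a split run have no identified vertices. We may therefore define a signing and a coloring of $E$ as follows (see Figure~\ref{fig:runs}).
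\begin{itemize}
\item In the layers of a flat run, all vertices are positive. An edge in gap $j$ gets the color $j \bmod 2$.
\item In the layers of a split run, the vertices $x^j_i$ are positive and the vertices $y^j_i$ are negative. An $x$-edge in gap $j$ gets the color $j\bmod 2$. A $y$-edge or a turning edge in gap $j$ gets the color $(j+1)\bmod 2$.
\end{itemize}
Sign the remaining vertices arbitrarily, and take a standard layout. Let $e,e'\in E$ be distinct edges of the same color. We show that they do not cross.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}
\foreach \a/\b in {0/0.15, 0.3/0.15, 0.6/0.6, 0.9/0.9}{
  \draw (0,-\a)--(2.5,-0.8-\b);
  \draw[dashed] (2.5,-0.8-\b)--(0,-1.6-\a);
  \draw (0,-1.6-\a)--(2.5,-2.4-\a);
  \fill (0,-\a) circle (1.5pt);
  \fill (2.5,-0.8-\b) circle (1.5pt);
  \fill (0,-1.6-\a) circle (1.5pt);
  \fill (2.5,-2.4-\a) circle (1.5pt);}
\node[left] at (-0.1,-0.45) {$V_{j-1}$};
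\node[right] at (2.6,-1.3) {$V_{j}$};
\node[left] at (-0.1,-2.05) {$V_{j+1}$};
\node[right] at (2.6,-2.85) {$V_{j+2}$};
\foreach \a in {0,0.3,0.6}{
  \draw (7,-\a)--(9.5,-0.7-\a);
  \draw[dashed] (9.5,-0.7-\a)--(7,-1.4-\a);
  \draw (7,-1.4-\a)--(9.5,-2.1-\a);
  \draw[dashed] (9.5,-2.1-\a)--(7,-2.8-\a);
  \fill (7,-\a) circle (1.5pt);
  \fill (9.5,-0.7-\a) circle (1.5pt);
  \fill (7,-1.4-\a) circle (1.5pt);
  \fill (9.5,-2.1-\a) circle (1.5pt);
  \fill (7,-2.8-\a) circle (1.5pt);}
\node[left] at (6.9,-0.3) {$x^{m-1}$};
\node[right] at (9.6,-1) {$x^{m}$};
\node[left] at (6.9,-1.7) {$x^{m+1}$};
\node[right] at (9.6,-2.4) {$y^{m}$};
\node[left] at (6.9,-3.1) {$y^{m-1}$};
\end{tikzpicture}
\end{center}
\caption{The two colors in a flat run with an identified vertex (left) and in a split run with turning edges (right). Each tooth is drawn as a point.}\label{fig:runs}
\end{figure}

Suppose first that $e$ lies in an earlier run than $e'$. Then $e$ is not a turning edge, so its endpoints have the same sign. Each of them precedes the endpoint of $e'$ in the same comb. By Lemma~\ref{lem:faulty}(a), the edges do not cross.

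Suppose next that $e$ and $e'$ lie in the same flat run. If they have a common endpoint, then they are in the same gap, and they do not cross in a standard layout. Otherwise they appear in the same order in both combs. Indeed, either their gaps differ by at least $2$, or they lie in one gap, whose two layers are ordered by the same rule. All their endpoints are positive, so Lemma~\ref{lem:faulty}(a) applies again.

Finally, suppose that $e$ and $e'$ lie in the same split run. Rename the vertices in its layers by
$$z^t_h=x^t_h\quad\text{if } t\leq m+1,\qquad\qquad z^t_h=y^{2m+2-t}_{N+1-h}\quad\text{if } t>m+1.$$
Then $z^t_h$ is a left vertex exactly when $t$ is odd. By \eqref{eq:agree}, on each side these vertices appear from top to bottom in the lexicographic order of $(t,h)$. Every edge of the run, including every turning edge, has the form $z^t_hz^{t+1}_h$ and has color $t\bmod 2$. Write $e=z^t_hz^{t+1}_h$ and $e'=z^{t'}_{h'}z^{t'+1}_{h'}$, where $t\equiv t' \pmod 2$ and $(t,h)$ precedes $(t',h')$. Then $e$ is above $e'$ on both sides. This proves that $w(T[E])\leq 2$.

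\smallskip
{\em The whole tanglegram has large width.} Take a layout of width $w=w(T)$ and a signing with which it agrees. The $x$-edges in odd gaps form an increasing matching between the two combs. So do the $x$-edges in even gaps, the $y$-edges in odd gaps, and the $y$-edges in even gaps. The turning edges form a decreasing matching. By Lemma~\ref{lem:faulty}, there are at most $6w$ faulty edges in all.

Let $F$ be the set of those $i\in[N]$ for which some edge $x^j_ix^{j+1}_i$, some edge $y^j_iy^{j+1}_i$, or the turning edge at $x^{m+1}_i$ is faulty. Then
\begin{equation}\label{eq:F}
|F|\leq 6w.
\end{equation}
For $i\notin F$, all vertices $x^j_i$ have a common sign $\xi(i)$, and all vertices $y^j_i$ have a common sign $\eta(i)$. The identifications and the turning edges give
\begin{align}
\eta(\psi_a(i))&=\xi(i) &&\text{if $\psi_a(i)$ is defined and } i,\psi_a(i)\notin F,\label{eq:tie}\\
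\eta(N+1-i)&\neq\xi(i) &&\text{if } i,N+1-i\notin F.\label{eq:turn}
\end{align}

It remains to choose the maps. The simplest choice is $N=d=12k$, where $\psi_a$ is defined only at $a$ and sends it to $N+1-a$. Then \eqref{eq:tie} and \eqref{eq:turn} show that $F$ contains $i$ or $N+1-i$ for every $i$. Hence $|F|\geq N/2$, and $w\geq k$ by \eqref{eq:F}. This gives the theorem with size $O(k^2s)$, which is enough for Corollary~\ref{cor:answer}.

For the size $O(ks)$, let $N=\max\{N_0,\lceil 12(1+1/\gamma)k\rceil\}$. Take the $d_0$ maps from Theorem~\ref{thm:by} together with the identity map, so that $d=d_0+1$. The identity map gives $\xi=\eta$ on $[N]\setminus F$. Let $A$ and $B$ be the two classes into which this common sign divides $[N]\setminus F$, where $|A|\leq|B|$. Then $|A|\leq N/2$. By \eqref{eq:tie}, every $\psi_a(A)$ is a subset of $A\cup F$, so Theorem~\ref{thm:by} yields $\gamma|A|\leq|F|$. By \eqref{eq:turn}, the map $i\mapsto N+1-i$ sends $B$ into $A\cup F$, so $|B|\leq|A|+|F|$. Therefore
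$$N=|A|+|B|+|F|\leq 2|A|+2|F|\leq 2(1+1/\gamma)|F|\leq 12(1+1/\gamma)w.$$
Thus $w\geq k$. Since $d$ is a constant and $N=O(k)$, the size \eqref{eq:size} is $O(ks)$.
\end{proof}

\section{Recognizing tanglegrams of small width}

Corollary~\ref{cor:answer} leaves room for a characterization by an infinite but well understood list, in the way that odd cycles characterize non-bipartite graphs. We now show that for $k\geq4$ this too fails, unless $\mathrm{NP}=\mathrm{coNP}$.

Let $H$ be a graph with two distinguished vertices $p$ and $q$, called its {\em terminals}. A signing of the vertices of $H$ is {\em separating} if $p$ and $q$ have different signs. It {\em cuts} the edges whose endpoints have different signs. The next lemma restates a construction of Kasperski and Zieli\'nski \cite{KZ} for the minmax cut problem. We include the short proof.

\begin{lemma}\label{lem:kz}
Fix $K=2^t$. From a 3-SAT formula $\varphi$ one can construct in polynomial time a connected graph $H$ with two terminals, and a set of pairs of its edges, called {\em conflicting} pairs, such that the following hold.
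\begin{enumerate}
\item[(a)] If $\varphi$ is satisfiable, then some separating signing cuts no two conflicting edges.
\item[(b)] If $\varphi$ is unsatisfiable, then every separating signing cuts $K$ pairwise conflicting edges.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $t$. The graph $H_0$ is the single edge $pq$. To obtain $H_t$, join $p$ to $q$ by internally disjoint paths of length three, one for each clause, and label the edges of each path by the literals of its clause. Then replace each edge by a copy of $H_{t-1}$ whose terminals are the endpoints of that edge. Two edges of $H_t$ conflict if they conflict within one copy, or if they lie in two copies labeled by complementary literals. If $\varphi$ has $c$ clauses, then $H_t$ has $(3c)^t$ edges.

For (a), fix a satisfying assignment and choose one true literal in each clause. Sign the paths so that $p$ is positive, $q$ is negative, and exactly the chosen copies have terminals of different signs. On a chosen copy use the signing given by induction, or its negative. On every other copy use a constant signing. No two chosen literals are complementary, so no two cut edges conflict.

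For (b), a separating signing separates the terminals of at least one copy on each path. Two of these copies have complementary labels, since otherwise their labels would satisfy $\varphi$. By induction each of the two contains $2^{t-1}$ pairwise conflicting cut edges. Together they give $2^t$ such edges.
\end{proof}

\begin{theorem}\label{thm:hard}
For every fixed $k\geq 4$, it is NP-hard to distinguish tanglegrams of width at most $3$ from tanglegrams of width at least $k$.
\end{theorem}

\begin{corollary}\label{cor:conp}
Let $k\geq 4$. It is coNP-complete to decide whether a tanglegram has $k$ pairwise crossing edges in every layout. Unless $\mathrm{NP}=\mathrm{coNP}$, there is no list of tanglegrams of width at least $4$, with membership decidable in polynomial time, such that every tanglegram of width at least $k$ contains a member of the list.
\end{corollary}

Indeed, a layout certifies that $w(T)<k$. In the reduction below, an induced subtanglegram from such a list would certify that a formula is unsatisfiable.

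\begin{corollary}\label{cor:approx}
Unless $\mathrm{P}=\mathrm{NP}$, the width cannot be approximated in polynomial time within any constant factor. Unless $\mathrm{NP}$ has quasi-polynomial time algorithms, the width of a tanglegram of size $n$ cannot be approximated in polynomial time within $2^{(\log n)^{1-\varepsilon}}$, for any $\varepsilon>0$.
\end{corollary}

The first statement is immediate. For the second, replace every edge of a tanglegram $T$ by a copy of a tanglegram $T'$, attaching the roots of the copy at the endpoints of the edge. The copies can be laid out independently, and edges of two different copies cross exactly when the corresponding edges of $T$ cross. Hence the result has width $w(T)w(T')$. The $t$th power of a tanglegram of size $n$ thus has size $n^t$, and the gap between $3$ and $4$ becomes a gap between $3^t$ and $4^t$. It suffices to take $t=\lceil(\log n)^c\rceil$ with $c/(c+1)>1-\varepsilon$.

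Theorem~\ref{thm:csw} shows that $w(T)=1$ can be tested in polynomial time, and by Theorem~\ref{thm:hard} testing $w(T)\leq k$ is NP-complete for every $k\geq3$. We leave the remaining case open.

\begin{question}
Can one decide in polynomial time whether $w(T)\leq 2$?
\end{question}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix a power of two $K\geq 12k$. Given a formula $\varphi$, let $H$ be the graph from Lemma~\ref{lem:kz}, and let $\ell$ be its number of edges. We construct a tanglegram that has width at most $3$ if $\varphi$ is satisfiable, and width greater than $k$ otherwise. One comb will store many copies of a signing of $H$. A binary tree of combs will pass this signing on to many separate places, at each of which one test is carried out.

Let $a$ be the least integer with $2^a\geq \ell^K+2\ell+1$, and let $b$ be the least positive integer with $2^b>10k(4(a+b)+3)$. Put
$$M=2^b,\qquad D=a+b,\qquad \Delta=4kD+3k.$$
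Then $M>10\Delta$. As $k$ is fixed, $M$ and $2^D$ are bounded by a polynomial in the length of $\varphi$.

\smallskip
{\em The tests.} Let $\Omega$ be the set of triples $(f,\mu,v)$, where $f$ is an edge of $H$, $\mu\in[M]$, and $v$ is an endpoint of $f$. Order $\Omega$ lexicographically, using arbitrary orders of the edges and vertices of $H$. Let $\Omega_v$ be the set of triples with last entry $v$, and note that $|\Omega_v|\geq M$.

A {\em test} is a sequence of pairs $(\alpha_1,\beta_1),\dots,(\alpha_r,\beta_r)$ of elements of $\Omega$, with $\alpha_h\neq\beta_h$ and $\alpha_1<\dots<\alpha_r$. In an {\em equality test} we require $\beta_1<\dots<\beta_r$, and a signing of $\Omega$ {\em violates} a pair if its two elements have different signs. In an {\em inequality test} we require $\beta_1>\dots>\beta_r$, and a signing violates a pair if its two elements have the same sign. We use the following tests.
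\begin{enumerate}
\item[(T1)] For each vertex $v$ of $H$, with $\Omega_v=\{\omega_1<\dots<\omega_r\}$, and each $\delta\in[r-1]$, the equality test with the pairs $(\omega_h,\omega_{h+\delta})$, $h\in[r-\delta]$.
\item[(T2)] One inequality test with $M$ pairs, where all $\alpha_h$ lie in $\Omega_p$ and all $\beta_h$ lie in $\Omega_q$.
\item[(T3)] For each set $S$ of $K$ pairwise conflicting edges of $H$ and each $\mu\in[M]$, the equality test with the $K$ pairs $((f,\mu,u),(f,\mu,v))$, where $f=uv\in S$ and $u<v$. Here $\alpha_1<\beta_1<\alpha_2<\dots<\beta_K$.
\end{enumerate}

Take a complete plane binary tree of depth $D$, whose vertices we call {\em nodes}. The $2^a$ nodes of depth $a$ divide its leaves into {\em blocks} of size $M$. For each set $S$ in (T3), assign its $M$ tests to the leaves of one block, using different blocks for different sets. There are at most $\ell^K$ such sets, and at most $(2\ell+1)M$ other tests. Hence the other tests can be assigned to distinct unused leaves.

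\smallskip
{\em The construction.} For each node $z$ of depth $i$, put a left comb $P_z$ in layer $2i+1$. If $z$ is not the root, also put a right comb $Q_z$ in layer $2i$. Each of these combs is a copy of the ordered set $\Omega$. If $z$ has parent $z'$, join every vertex of $Q_z$ to the corresponding vertex of $P_{z'}$ and to the corresponding vertex of $P_z$. This gives two increasing matchings.

If the leaf $z$ carries a test with $r$ pairs, put a right comb $c_1<\dots<c_r$ in layer $2D+2$, and join $c_h$ to the vertices $\alpha_h$ and $\beta_h$ of $P_z$. The edges $c_h\alpha_h$ form an increasing matching. The edges $c_h\beta_h$ form an increasing matching for an equality test, and a decreasing matching for the inequality test.

On each side, list the combs by layer, and within a layer by the plane order of their nodes. We obtain a layered graph $G$, and $T=T(G)$ can be constructed in polynomial time.

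\smallskip
{\em Suppose that $\varphi$ is satisfiable.} Let $\pi$ be a signing of $H$ as in Lemma~\ref{lem:kz}(a). Give every copy of $(f,\mu,v)$ the sign $\pi(v)$, give each vertex $c_h$ the sign of its neighbor $\alpha_h$, and take a standard layout. By the order of the combs, edges in two different gaps of the same parity do not cross, and neither do two edges of one gap that are incident with different combs $P_z$.

In an even gap, the edges at $P_z$ form an increasing matching without faulty edges. They do not cross, by Lemma~\ref{lem:faulty}(a). Thus one color suffices for all even gaps together. We claim that two further colors suffice for all odd gaps. It is enough to check this for the edges of an odd gap at a single comb $P_z$.

If $z$ is not a leaf, or if it carries a test of type (T1), then these edges form two increasing matchings without faulty edges, and we use one color for each.

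If $z$ carries the test (T2), then the edges $c_h\alpha_h$ again form an increasing matching without faulty edges. The edges $c_h\beta_h$ form a decreasing matching in which all left endpoints have sign $\pi(q)$ and all right endpoints have sign $\pi(p)\neq\pi(q)$. They do not cross, by Lemma~\ref{lem:faulty}(b).

If $z$ carries a test of type (T3) for the set $S$, then $\pi$ cuts at most one edge of $S$. So at most one of the $2K$ edges of the test has endpoints of different signs, and we reserve one color for it. Any two of the other edges either share an endpoint $c_h$ or appear in the same order in both combs. They do not cross, by Lemmas~\ref{lem:standard} and~\ref{lem:faulty}(a). This proves the claim, and so $w(T)\leq 3$.

\smallskip
{\em Suppose that $\varphi$ is unsatisfiable.} Assume that some layout has width at most $k$, and take a signing with which it agrees. Let $\xi_z$ be the signing of $\Omega$ read from $P_z$, and let $\xi$ be the one read at the root. Lemma~\ref{lem:faulty} gives the following two facts.
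\begin{enumerate}
\item[(i)] If $z'$ is the parent of $z$, then $\xi_z$ and $\xi_{z'}$ differ on at most $2k$ elements.
\item[(ii)] If the leaf $z$ carries a test, then $\xi_z$ violates at most $2k$ of its pairs for an equality test, and at most $3k$ for the inequality test. Indeed, if $(\alpha_h,\beta_h)$ is violated, then one of the two edges at $c_h$ is faulty.
\end{enumerate}
By (i), $\xi$ differs from each $\xi_z$ on at most $2kD$ elements, and each element lies in at most two pairs of a test. Hence $\xi$ violates at most $4kD+3k=\Delta$ pairs of any test.

For a vertex $v$ of $H$, let $\pi(v)$ be a most frequent value of $\xi$ on $\Omega_v$. Call the elements of $\Omega_v$ with the other sign {\em exceptional}. Let $g$ be their number, and let $r=|\Omega_v|$. Any two elements of $\Omega_v$ form a pair in exactly one of the $r-1$ tests (T1) for $v$. Therefore
$$gr/2\leq g(r-g)\leq r\Delta,$$
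and so $\Omega_v$ has at most $2\Delta$ exceptional elements. If $\pi(p)=\pi(q)$, then $\xi$ would violate at least $M-4\Delta>\Delta$ pairs of the test (T2). Thus $\pi$ is separating. By Lemma~\ref{lem:kz}(b), it cuts all edges of some set $S$ of $K$ pairwise conflicting edges.

The $M$ tests (T3) for $S$ have $KM$ pairs in total, and these pairs are disjoint. Consider one of them, belonging to the test at the leaf $z$. Since $\pi$ cuts every edge of $S$, at least one of the following three things happens.
\begin{enumerate}
\item The pair contains an exceptional element. The edges of $S$ have at most $2K$ endpoints, so this happens for at most $4K\Delta$ pairs.
\item The signings $\xi$ and $\xi_z$ differ on an element of the pair. Then this element changes sign along some edge of the binary tree on the path from the root to $z$. The $M$ leaves in question form a block, so their paths use at most $D+2M$ tree edges in total. By (i), this happens for at most $2k(D+2M)$ pairs.
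\item The signing $\xi_z$ violates the pair. By (ii), this happens for at most $2kM$ pairs.
\end{enumerate}
Since $2kD\leq K\Delta$ and $K\geq 12k$, we conclude that
$$KM\leq 4K\Delta+2kD+6kM\leq 5K\Delta+KM/2.$$
This gives $M\leq 10\Delta$, contrary to the choice of $M$. Hence $w(T)>k$.
\end{proof}

\end{document}
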